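\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{The Series Expansion of the $n$-Point Conformal Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alkalaev and Mandrygin have conjectured that the one-loop conformal integral with $n$ external points is a sum of $\binom{n}{3}$ hypergeometric series, one for each triangle inscribed in an $n$-gon.
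We show that this is false for every $n \ge 5$, and we give the correct formula.
It has one explicit series for each inscribed polygon with an odd number of vertices, $2^{n-1}-n$ in all, and it converges on a polydisc whose radius does not depend on $n$.
We also prove that, for almost all propagator powers, no shorter expansion is valid on any open set.
\end{abstract}

\subjclass[2020]{Primary 33C70; Secondary 81Q30, 52B20}

\maketitle

The one-loop conformal integral, or star integral, is
\begin{equation}
\label{eq:Star}
	I_n = \int_{\R^D} \prod_{i=1}^n \abs{x_0-x_i}^{-2a_i} \frac{dx_0}{\pi^{D/2}}, \qquad a_1+\dots+a_n=D.
\end{equation}
It is the basic vertex of conformal perturbation theory and of the fishnet models.
Sending $x_n$ to infinity produces the general massless one-loop Feynman integral with $n-1$ propagators.
Symanzik \cite{Sym} showed that $I_n = F(a;X)/\prod_i \Gamma(a_i)$, where $X_{ij}=\abs{x_i-x_j}^2$ and
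\begin{equation}
\label{eq:FDef}
	F(a;X) = 2 \int_{\R_{>0}^n} \exp\Bigl(-\sum_{i<j} X_{ij} t_i t_j\Bigr) \prod_{i=1}^n t_i^{a_i} \frac{dt_i}{t_i}.
\end{equation}
As is customary, we regard the $X_{ij}$ as independent positive variables.
We take $n\ge3$, write $D$ for the sum of the $a_i$, and let $a$ range over
\[ \cA = \set{a \in \C^n : 0 < \operatorname{Re} a_i < \tfrac12 \operatorname{Re} D \text{ for all } i}. \]
This paper concerns the problem of evaluating $F$ by hypergeometric series for all $n$ at once.

For $n=3$, the answer is the star-triangle relation, and for $n=4$ it is a sum of four Appell series $F_4$; see \cite{LMM}.
The case $n=6$ was computed by Ananthanarayan, Banik, Friot and Ghosh \cite{ABFG} from a nine-fold Mellin-Barnes integral, and was simplified by Banik and Friot \cite{BF}.
The connection with the differential equations of Gelfand, Kapranov and Zelevinsky has been studied for general $n$ in \cite{PR} and \cite{LM}.

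A closed formula for all $n$ was proposed by Alkalaev and Mandrygin \cite{AM1}, \cite[sect. 2.1]{AM2}, under the name of the \emph{reconstruction conjecture}.
It reads
\begin{equation}
\label{eq:Conj}
	I_n = \sum_{1 \le i<j<k \le n} \mathrm{S}^{\langle ijk\rangle}(a) \, \mathrm{V}^{\langle ijk\rangle}(a;X) \, \mathrm{H}^{\langle ijk\rangle}(a;X)
\end{equation}
on a suitable domain.
Here $\mathrm{S}^{\langle ijk\rangle}$ is an explicit quotient of gamma functions, $\mathrm{V}^{\langle ijk\rangle}$ is an explicit monomial, and $\mathrm{H}^{\langle ijk\rangle}$ is a power series in $n(n-3)/2$ cross-ratios.
We will see that the triangles in \eqref{eq:Conj} are only the first layer of the answer.

Place $1,\ldots,n$ around a circle, and write $[i,j]=\set{i,i+1,\ldots,j}$ for the arc from $i$ to $j$, with indices modulo $n$.
Let $E$ be the set of all edges $e=\set{i,j}$, $i\ne j$.
For an arc $R$ and $b\in\C^n$, set
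\[ \theta_R(b) = \sum_{i\in R} b_i - \frac12 \sum_{i=1}^n b_i. \]
Suppose $S=\set{s_0,\ldots,s_{2m}}$, $m\ge1$, is a set of vertices listed in cyclic order, with subscripts modulo $2m+1$.
Let $T_S\subset E$ be obtained by joining each $s_i$ to every vertex of the opposite arc $[s_{i+m},s_{i+m+1}]$.
Thus $T_S$ has $n$ edges: those of a star polygon on $S$, and one more at each vertex outside $S$.
For $e\in T_S$, put
\begin{equation}
\label{eq:deltaS}
	\delta^S_e(b) = \begin{cases} \theta_{[s_i,s_{i+m}]}(b) & \text{if } e=\set{s_i,s_{i+m}}, \\ b_p & \text{if $e$ has an endpoint } p\notin S. \end{cases}
\end{equation}
For a vector $k$ indexed by edges, let $(Ak)_i=\sum_{e\ni i} k_e$.
Our series are
\begin{equation}
\label{eq:JS}
	J_S(a;X) = \sum_{k \in \Z_{\ge0}^{E\setminus T_S}} \; \prod_{f\notin T_S} \frac{(-X_f)^{k_f}}{k_f!} \prod_{e\in T_S} \Gamma\paren{\delta^S_e(a+Ak)} X_e^{-\delta^S_e(a+Ak)}.
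\end{equation}
Lastly, a \emph{cut} $c$ is a division of the vertices into two arcs $[i,j]$ and $[j+1,i-1]$, each with at least two elements.
There are $n(n-3)/2$ cuts, and to each we attach the cross-ratio
\begin{equation}
\label{eq:uDef}
	u_c = \frac{X_{i,j} \, X_{i-1,j+1}}{X_{i-1,j} \, X_{i,j+1}}.
\end{equation}

\begin{thm}
\label{thm:Main}
Each $J_S$ is a monomial times a power series in the $u_c$, which converges absolutely when every $u_c<\frac{1}{16}$.
For such $X$, we have
\begin{equation}
\label{eq:Main}
	F(a;X) = \sum_{\substack{S\subset\set{1,\ldots,n} \\ \abs{S}\ge3 \text{ odd}}} J_S(a;X),
\end{equation}
as meromorphic functions of $a\in\cA$.
\end{thm}

The exact domain of convergence of each series is given in \eqref{eq:Omega} below, and \eqref{eq:Main} holds on the intersection of these domains.
Since $F$ is analytic for all $a\in\cA$ and all positive $X$, its other values follow by continuation.
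Such a continuation is already needed to reach Euclidean configurations when $n=4$.

For $S=\set{i,j,k}$, the first term of $J_S/\prod_p\Gamma(a_p)$ is exactly the product $\mathrm{S}^{\langle ijk\rangle}\mathrm{V}^{\langle ijk\rangle}$ of \cite[sect. 3.1]{AM2}.
When $n\le4$ there are no other sets $S$.
When $n=5$ there is one more, and its series is
\begin{equation}
\label{eq:Pentagram}
	\prod_{i=1}^5 X_{i,i+2}^{-d_i} \sum_{k_1,\ldots,k_5\ge0} \; \prod_{i=1}^5 \Gamma(d_i+k_i+k_{i+1}-k_{i+3}) \frac{(-u_i)^{k_i}}{k_i!},
\end{equation}
where $d_i=a_i+a_{i+1}+a_{i+2}-D/2$, and $u_i$ is the cross-ratio of the cut at $[i,i+1]$.
It is easy to see why something of the kind is needed.
Take all $a_i$ equal and real, put $X_{i,i+2}=1$, and let $X_{i,i+1}\to0$.
Then all ten monomials $\mathrm{V}^{\langle ijk\rangle}$ tend to zero, while $F$ tends to $\Gamma(a_1/2)^5$.

The conjecture cannot be rescued by changing the domain, the constants or the series.

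\begin{thm}
\label{thm:False}
Let $n\ge5$ and $a\in\cA$.
Suppose that no $a_i$ is an integer, and that $\theta_R(a)\notin\Z$ for every nonempty proper arc $R$.
Then there is no nonempty open set of positive $X$ on which
\[ F(a;X) = \sum_{\abs{S}=3} H_S(X) \prod_{e\in T_S} X_e^{-\delta^S_e(a)} \]
with absolutely convergent Laurent series $H_S$.
In particular, the reconstruction conjecture is false for every $n\ge5$.
\end{thm}

The hypothesis holds for almost all $a\in\cA$ with any prescribed sum $D$.
One might still hope for a formula of some other shape with polynomially many terms, and our last theorem excludes this.

\begin{thm}
\label{thm:Minimal}
The following holds for almost every $a\in\cA$.
Suppose that on some nonempty open set of positive $X$,
\[ F(a;X) = \sum_{j=1}^N H_j(X) \prod_{e\in E} X_e^{\gamma_{j,e}}, \]
where $\gamma_{j,e}\in\C$ and the $H_j$ are absolutely convergent Laurent series.
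Then
\[ N \ge 2^{n-1}-n. \]
If the $H_j$ are allowed to be Laurent series in the $X_e^{1/M}$ for some integer $M\ge1$, then $N\ge 2^{1-\lfloor n/3\rfloor}(2^{n-1}-n)$.
\end{thm}

To prove Theorem \ref{thm:Main}, we check that the $J_S$ span the solutions of a system of differential equations satisfied by $F$, and then determine each coefficient in a range of $a$ where the corresponding series dominates.
Two of the ingredients are known.
An integral of the type \eqref{eq:FDef} has an expansion attached to each regular triangulation of its Newton polytope; see Klausen \cite{Kla} and Matsubara-Heo \cite{MH}, building on \cite{GZK}.
We include a short proof of the form we need.
The graphs $T_S$ are the maximal thrackles with which De Loera, Sturmfels and Thomas \cite{DST} triangulate the second hypersimplex.
Our contribution to Theorem \ref{thm:Main} is to recognize the conjectured terms as a part of that triangulation, and to prove the uniform radius of convergence.
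Theorem \ref{thm:Minimal} rests on a converse to the triangulation method, proved in section \ref{sect:Minimal}: in any convergent expansion, the terms come from simplices, and these simplices must cover the polytope.

\section{Background}

\subsection{Edges, bases and cones}
\label{sect:Bases}
The map $A:\C^E\to\C^n$ of the introduction is the incidence matrix of the complete graph.
We denote its columns by $\alpha_e$, and set
\[ \Lambda = A\Z^E = \Bigl\{b\in\Z^n : \sum_i b_i \text{ is even}\Bigr\}, \qquad L=\Z^E\cap\ker A. \]
Every $\ell\in\ker A$ has $\sum_e \ell_e=0$.
A vector indexed by a subset of $E$ is always extended by zero, and $X^v=\prod_e X_e^{v_e}$.

The convex hull of the $\alpha_e$ is the second hypersimplex, defined by $0\le b_i\le1$ and $\sum_i b_i=2$.
Its normalized volume is the Eulerian number
\[ V = 2^{n-1}-n; \]
see \cite{DST}.
We write $\cK$ for the interior of the cone generated by the $\alpha_e$, so that $\cA=\cK+i\R^n$.

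A set $T\subset E$ is a \emph{basis} if the $\alpha_e$, $e\in T$, form a basis of $\R^n$.
Then for $b\in\C^n$ there is a unique $\delta^T(b)\in\C^T$ with $A\delta^T(b)=b$.
The normalized volume of the corresponding simplex is
\[ \vol(T) = [\Lambda : A\Z^T] = \tfrac12 \abs{\det (\alpha_e)_{e\in T}}. \]
As a graph, each component of a basis contains exactly one cycle, of odd length, and contributes a factor $2$ to the absolute value of the determinant.
There are at most $n/3$ components, so
\begin{equation}
\label{eq:MaxVol}
	\vol(T)\le 2^{\lfloor n/3\rfloor-1}.
\end{equation}

To a basis we attach the cone
\[ C_T = \set{\ell\in\R^E : A\ell=0, \ \ell_f\ge0 \text{ for all } f\notin T}. \]
A family $\cT$ of bases will be called \emph{regular} if $\sum_{T\in\cT}\vol(T)=V$ and there is some $w\in\R^E$ with
\begin{equation}
\label{eq:Regular}
	w\cdot\ell>0 \qquad \text{for all } T\in\cT \text{ and } 0\ne\ell\in C_T.
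\end{equation}
The maximal simplices of the regular triangulation defined by a generic height vector $w$ form such a family \cite{GZK}.
Taking $w$ to be zero on $T$, and positive and generic elsewhere, we see that every basis $T$ belongs to a regular family.

We say that $a\in\C^n$ is \emph{nonsingular for $T$} if $\delta^T_e(a+b)\notin\Z$ for all $e\in T$ and $b\in\Lambda$.
We say that $a$ is \emph{generic} if $1,a_1,\ldots,a_n$ are linearly independent over $\Q$.
A generic $a$ is nonsingular for every basis.

\subsection{The integral}
\label{sect:Integral}
Writing each factor of \eqref{eq:Star} as a gamma integral and integrating over $x_0$ gives
\[ I_n \prod_i\Gamma(a_i) = \int_{\R_{>0}^n} \Bigl(\sum_i r_i\Bigr)^{-D/2} \exp\paren{-\frac{\sum_{i<j}X_{ij}r_ir_j}{\sum_i r_i}} \prod_i r_i^{a_i}\frac{dr_i}{r_i}, \]
and Symanzik's formula follows on substituting $r_i=t_i\sum_j t_j$.

Suppose $\operatorname{Re}X_e>0$ for all $e$.
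If $b$ is a nonnegative combination of the $\alpha_e$, then $t^b\exp(-\sum_e X_e t^{\alpha_e})$ is bounded.
Applying this to all $b$ near $\operatorname{Re}a\in\cK$, we see that the integrand of \eqref{eq:FDef} decays exponentially in $\log t$, locally uniformly in $a$ and $X$.
Hence $F$ is holomorphic for $a\in\cA$ and $\operatorname{Re}X_e>0$.
With $\partial_e=\partial/\partial X_e$, we have
\begin{equation}
\label{eq:FShift}
	-\partial_e F(a;X)=F(a+\alpha_e;X).
\end{equation}

\subsection{Blocks}
\label{sect:Blocks}
A \emph{block} of class $\gamma\in\C^E/\Z^E$ is a series
\[ \sum_{v\in\gamma+\Z^E} c(v) X^v. \]
If it converges absolutely on an open set $U\subset\R_{>0}^E$, then it is a holomorphic function of $z=\log X$ on the tube $\log U+i\R^E$.
Translating $z$ by $2\pi i r$, with $r\in\Z^E$, multiplies it by $\exp(2\pi i \, r\cdot\gamma)$.

Suppose a finite sum of blocks of distinct classes converges absolutely and vanishes on a nonempty open set $U$.
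Then it vanishes on the tube.
By the independence of characters each block vanishes, and by the uniqueness of Laurent expansions all coefficients are zero.
We may therefore compare coefficients in any identity between finite sums of convergent blocks.

\subsection{Theorems on hypergeometric systems}
For $\ell\in L$, let $\ell=\ell_+-\ell_-$ be the decomposition into positive and negative parts.
The $A$-hypergeometric system with parameter $a\in\C^n$ is
\begin{align}
\label{eq:Euler}
	\sum_{e\ni i} X_e\partial_e G &= -a_i G, && 1\le i\le n, \\
\label{eq:Box}
	\partial^{\ell_+}G &= \partial^{\ell_-}G, && \ell\in L.
\end{align}
The function $F$ satisfies \eqref{eq:Euler}, as we see by rescaling $t_i$, and it satisfies \eqref{eq:Box} by \eqref{eq:FShift}.
We quote two facts about this system.

\begin{thm}[{\cite{GZK}, \cite{GKZ}, \cite{Ado}}]
\label{thm:Rank}
Let $a$ be generic.
Outside an algebraic hypersurface $Z\subset(\C^\times)^E$, the holomorphic solutions of \eqref{eq:Euler}--\eqref{eq:Box} form a local system of rank $V$.
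In particular, the solutions on any connected open set form a space of dimension at most $V$.
\end{thm}

\begin{thm}[{\cite{GKZ}, \cite{Wal}; see also \cite{MH}}]
\label{thm:Dual}
Let $a$ be generic.
The local systems on $(\C^\times)^E\setminus Z$ with parameters $a$ and $-a$ are dual.
That is, there is a nondegenerate bilinear pairing $\pair{\cdot}{\cdot}$ between their germs at each point, and it is preserved by analytic continuation.
\end{thm}

When solutions are identified with twisted cycles as in \cite{GKZ}, this is the intersection pairing.
It is needed only for Theorem \ref{thm:Minimal}.

\section{The series}

\subsection{The general term}
For any basis $T$, define
\begin{equation}
\label{eq:JT}
	J_T(a;X) = \frac{1}{\vol(T)} \sum_{k} \prod_{f\notin T} \frac{(-X_f)^{k_f}}{k_f!} \prod_{e\in T} \Gamma\paren{\delta^T_e(a+Ak)} X_e^{-\delta^T_e(a+Ak)},
\end{equation}
where $k$ runs over $\Z_{\ge0}^{E\setminus T}$.
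The exponent vector of the $k$-th term is
\[ \ell-\delta^T(a), \qquad \text{where } \ell=k-\delta^T(Ak)\in C_T, \]
and the entries of $\ell$ lie in $\vol(T)^{-1}\Z$.

For $\kappa\in\Lambda/A\Z^T$, let $J_{T,\kappa}$ be the part of the sum with $Ak\in\kappa$.
This is a block.
Every $\kappa$ occurs, since the $\alpha_f$ with $f\notin T$ generate the finite group $\Lambda/A\Z^T$, and different $\kappa$ give different classes.
If $a$ is nonsingular for $T$, then all terms are finite and nonzero, and $T$ is precisely the set of coordinates at which the exponents are not integers.
Blocks belonging to different bases then have different classes as well.

\subsection{The domain of convergence}
\label{sect:Convergence}
Put $\eta(x)=x\log\abs{x}$, with $\eta(0)=0$, and
\[ \Phi_X(\ell) = \sum_{e\in E} \bigl(\ell_e\log X_e-\eta(\ell_e)\bigr). \]
On the real kernel of $A$, this is continuous and homogeneous of degree one, because $\sum_e\ell_e=0$.
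The set
\begin{equation}
\label{eq:Omega}
	\Omega_T = \set{X\in\R_{>0}^E : \Phi_X(\ell)<0 \text{ for all } 0\ne\ell\in C_T}
\end{equation}
is open, and it is convex in the coordinates $\log X$.
For a family $\cT$ of bases, the intersection $\Omega_\cT=\bigcap_{T\in\cT}\Omega_T$ is therefore connected or empty.
The next lemma is a form of Horn's classical criterion; compare \cite{NPT}.

\begin{lem}
\label{lem:Horn}
The product of $J_T$ with $\prod_{e\in T}\sin\paren{\pi\vol(T)\delta^T_e(a)}$ is a series of entire functions of $a$, which converges absolutely and locally uniformly on $\C^n\times\Omega_T$.
Conversely, if $a$ is nonsingular for $T$ and some $J_{T,\kappa}$ converges absolutely on an open set $U$, then $U\subset\Omega_T$.
\end{lem}

\begin{proof}
Let $x$ range over $\vol(T)^{-1}\Z$.
Stirling's formula, together with the reflection formula when $x>0$, gives
\[ \log\abs{\Gamma(s-x)} = -\eta(x)+x+O(\log(2+\abs{x})), \]
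provided $s$ is bounded and $s-x$ stays a fixed distance from $\Z$.
The same estimate holds for $\log(1/x!)$ at integers $x\ge0$.
Multiplying over $E$, the linear terms cancel.
Thus, for $a$ nonsingular, the $k$-th term of \eqref{eq:JT} has absolute value
\begin{equation}
\label{eq:TermSize}
	\bigl|X^{-\delta^T(a)}\bigr| \exp\bigl(\Phi_X(\ell)+O(\log(2+\abs{\ell}))\bigr).
\end{equation}
The function $\sin(\pi\vol(T)s)\Gamma(s-x)$ is entire, so by the maximum principle it obeys the upper bound uniformly on every compact set of $s$.
On a compact subset of $\Omega_T$ we have $\Phi_X(\ell)\le-\epsilon\abs{\ell}$ on $C_T$ for some $\epsilon>0$, and the first claim follows.

For the converse, let $\ell^0$ belong to a term of $J_{T,\kappa}$, and let $\ell\in C_T\cap L$.
Then $\ell^0+j\ell$ belongs to a term of $J_{T,\kappa}$ for each integer $j\ge0$.
Letting $j\to\infty$ in \eqref{eq:TermSize} gives $\Phi_X(\ell)\le0$ for $X\in U$.
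By homogeneity and continuity, this extends to all $\ell\in C_T$.
If $\ell\ne0$, then $\Phi_X(\ell)$ is a nonconstant affine function of $\log X$, so on the open set $U$ the inequality is strict.
\end{proof}

\subsection{The differential equations}
Differentiating \eqref{eq:JT} term by term, we find
\begin{equation}
\label{eq:JShift}
	-\partial_e J_{T,\kappa}(a;X) = J_{T,\kappa-\alpha_e}(a+\alpha_e;X).
\end{equation}
For $e\in T$ this is the functional equation of the gamma function, and for $e\notin T$ it is a shift of the index $k_e$.
Hence $J_{T,\kappa}$ satisfies \eqref{eq:Box}.
Each of its exponents $v$ has $Av=-a$, so it also satisfies \eqref{eq:Euler}.

We will need to know that there are no other convergent blocks among the solutions.
The use of the recurrence in the following proof is standard; see \cite[sect. 3.4]{SST}.

\begin{lem}
\label{lem:Unique}
Let $G$ be a nonzero block of class $\gamma$ which converges absolutely on a nonempty open set and satisfies \eqref{eq:Euler}--\eqref{eq:Box}.
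Let $T=\set{e : \gamma_e\notin\Z}$.
\begin{enumerate}
\item If $T$ is a basis for which $a$ is nonsingular, then $G$ is a constant multiple of some $J_{T,\kappa}$.
\item If $a$ is generic, then $T$ is a basis.
\end{enumerate}
\end{lem}

\begin{proof}
Write $G=\sum_v c(v)X^v$.
By \eqref{eq:Euler}, only exponents with $Av=-a$ occur.
For $r\in\Z_{\ge0}^E$, set
\[ [v]_r=\prod_e v_e(v_e-1)\cdots(v_e-r_e+1). \]
Comparing coefficients of $X^{v-\ell_-}$ in \eqref{eq:Box} gives
\begin{equation}
\label{eq:Recurrence}
	[v+\ell]_{\ell_+} \, c(v+\ell) = [v]_{\ell_-} \, c(v), \qquad \ell\in L.
\end{equation}

Suppose $T$ is a basis, and $v_f<0$ for some $f\notin T$.
There is an $\ell\in L$ supported on $T\cup\set{f}$ with $\ell_f\ge-v_f$.
Then $[v+\ell]_{\ell_+}=0$, while $[v]_{\ell_-}\ne0$ because $\ell_-$ is supported on $T$.
Thus $c(v)=0$.
The remaining exponents have the form $k-\delta^T(a+Ak)$ with $k\ge0$, and so they are the exponents of a single $J_{T,\kappa}$.
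If $v$ and $v+\ell$ are two of them, then both brackets in \eqref{eq:Recurrence} are nonzero.
One coefficient therefore determines all the others, which proves (1).

Now let $a$ be generic, and fix $v$ with $c(v)\ne0$.
The $\alpha_e$, $e\in T$, span $\R^n$.
Otherwise some nonzero rational linear form would vanish on them, and it would take a rational value at $a=-Av$.
If they are dependent, choose $0\ne\ell\in L$ supported on $T$.
By \eqref{eq:Recurrence}, all $c(v+j\ell)$, $j\in\Z$, are nonzero.
Moreover, $c(v+(j+1)\ell)/c(v+j\ell)$ is a quotient of two polynomials in $j$ of the same degree, so it has the same nonzero limit at $+\infty$ and at $-\infty$.
The subseries $\sum_{j\in\Z}c(v+j\ell)X^{j\ell}$ then converges absolutely for at most one positive value of $X^\ell$, contrary to hypothesis.
\end{proof}

\subsection{The asymptotic analysis}
\label{sect:Asymp}
We now prove the triangulation formula of \cite{Kla} and \cite{MH} in our setting.

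\begin{lem}
\label{lem:Regular}
If $\cT$ is a regular family, then $\Omega_\cT$ is nonempty, and $F=\sum_{T\in\cT}J_T$ on $\Omega_\cT$, as meromorphic functions of $a\in\cA$.
\end{lem}

\begin{proof}
Let $w$ be as in \eqref{eq:Regular}, and write $\epsilon^w$ for the point $X_e=\epsilon^{w_e}$.
We have
\[ \Phi_{\epsilon^w}(\ell)=(w\cdot\ell)\log\epsilon-\sum_e\eta(\ell_e), \]
so $\epsilon^w\in\Omega_\cT$ for all small $\epsilon>0$.

For generic $a\in\cA$, the $V$ blocks $J_{T,\kappa}$ with $T\in\cT$ are nonzero solutions of distinct classes.
By Theorem \ref{thm:Rank} they form a basis of the solutions, and
\begin{equation}
\label{eq:Unknown}
	F(a;X)=\sum_{T\in\cT}\sum_\kappa B_{T,\kappa}(a)J_{T,\kappa}(a;X), \qquad X\in\Omega_\cT.
\end{equation}
Choose $V$ points of $\Omega_\cT$ at which the matrix of values of these blocks is invertible for one generic $a$.
Cramer's rule then shows that the $B_{T,\kappa}$ are given by meromorphic functions on $\cA$, and \eqref{eq:Unknown} becomes an identity of meromorphic functions.

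Fix $T\in\cT$.
Adding a combination of the rows of $A$ to $w$ does not affect \eqref{eq:Regular}, so we may assume that $w$ vanishes on $T$.
Then $w_f>0$ for $f\notin T$.
Take $a$ real and generic, with $\delta^T_e(a)>0$ for all $e\in T$.
By dominated convergence and the substitution $s_e=t^{\alpha_e}$, $e\in T$,
\[ \lim_{\epsilon\to0} F(a;\epsilon^w) = \frac{1}{\vol(T)}\prod_{e\in T}\Gamma\paren{\delta^T_e(a)}. \]
The block $J_{T,0}(a;\epsilon^w)$ has the same limit, and $J_{T,\kappa}(a;\epsilon^w)\to0$ for $\kappa\ne0$.

For any other $T'\in\cT$, the vector $\ell=\delta^T(a)-\delta^{T'}(a)$ is a nonzero element of $C_{T'}$.
Hence $-w\cdot\delta^{T'}(a)=w\cdot\ell>0$, and
\[ J_{T',\kappa}(a;\epsilon^w) \ll \epsilon^{-w\cdot\delta^{T'}(a)} \to 0. \]
It follows that $B_{T,0}=1$ on a subset of $\R^n$ of positive measure, and therefore identically.

Finally, apply $\prod_f(-\partial_f)^{k_f}$ to \eqref{eq:Unknown}.
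By \eqref{eq:FShift} and \eqref{eq:JShift}, we obtain $B_{T,Ak}(a)=B_{T,0}(a+Ak)=1$, and every $\kappa$ is the class of some $Ak$.
\end{proof}

\subsection{The odd polygons}
\label{sect:Polygons}
We now prove Theorem \ref{thm:Main}.
By Lemma \ref{lem:Regular}, it is enough to show three things:
\begin{enumerate}
\item Each $T_S$ is a basis of volume one, and $J_{T_S}=J_S$.
\item The $T_S$ form a regular family, and each $J_S$ is a monomial times a power series in the $u_c$.
\item Each $\Omega_{T_S}$ contains the region where all $u_c<\frac1{16}$.
\end{enumerate}

\subsubsection{The bases}
Let $\abs{S}=2m+1$.
An edge of $T_S$ has the form $\set{s_i,p}$ with $p\in[s_{i+m},s_{i+m+1}]$, and each of the two arcs $[s_i,p]$ and $[p,s_i]$ contains at least $m+1$ points of $S$.
Therefore
\begin{equation}
\label{eq:Majority}
	\text{an arc containing an edge of $T_S$ contains a majority of $S$.}
\end{equation}
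For any $\delta\in\C^E$ and any arc $R$ with complement $R'$, we have
\begin{equation}
\label{eq:ArcSum}
	\theta_R(A\delta) = \sum_{e\subset R}\delta_e-\sum_{e\subset R'}\delta_e.
\end{equation}

Suppose $\delta$ is supported on $T_S$ and $A\delta=b$.
A vertex $p\notin S$ lies on only one edge $e\in T_S$, and so $\delta_e=b_p$.
Next take $R=[s_i,s_{i+m}]$.
By \eqref{eq:Majority}, the only edge of $T_S$ inside $R$ is $e=\set{s_i,s_{i+m}}$, and there is none inside $R'$.
Thus \eqref{eq:ArcSum} gives $\delta_e=\theta_R(b)$.

So $b$ determines $\delta$.
This shows that $T_S$ is a basis, and that $\delta^{T_S}$ is given by \eqref{eq:deltaS}.
That formula takes integer values on $\Lambda$, whence $\vol(T_S)=1$ and $J_{T_S}=J_S$.
The set $S$ can be recovered from $T_S$ as the set of vertices of degree at least two.
The number of these bases is therefore the number of odd subsets with at least three elements, which is $2^{n-1}-n=V$.

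\subsubsection{The cross-ratios}
The $u_c$ have the form of the dihedral coordinates on the moduli space of points on a line \cite{Bro}, and they play a similar role here.
For real $\ell\in\ker A$ and an arc $R$, put $h(R)=\sum_{e\subset R}\ell_e$.
By \eqref{eq:ArcSum} we have $h(R)=h(R')$.
So $h$ vanishes unless $\set{R,R'}$ is a cut $c$, and in that case we denote its value by $h_c$.
By inclusion-exclusion,
\begin{equation}
\label{eq:InclExcl}
	\ell_{\set{i,j}} = h([i,j])+h([i+1,j-1])-h([i+1,j])-h([i,j-1]),
\end{equation}
where the second arc is empty if $j=i+1$.

The variable $X_{ij}$ occurs in the numerator of $u_c$ exactly when $c$ is defined by one of the first two arcs in \eqref{eq:InclExcl}.
It occurs in the denominator exactly when $c$ is defined by one of the last two.
Thus \eqref{eq:InclExcl} says that
\begin{equation}
\label{eq:Xtou}
	X^\ell=\prod_c u_c^{h_c}.
\end{equation}

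Now let $\ell\in C_{T_S}$.
One of the two arcs of any cut does not contain a majority of $S$, and by \eqref{eq:Majority} it contains no edge of $T_S$.
Computing $h_c$ on that arc, we find
\begin{equation}
\label{eq:hPositive}
	h_c\ge0 \qquad \text{for every cut } c.
\end{equation}
The $h_c$ are integers when $\ell\in L$, so $J_S$ is $X^{-\delta^S(a)}$ times a power series in the $u_c$.
By \eqref{eq:InclExcl}, the $h_c$ all vanish only if $\ell=0$.
The linear form $\ell\mapsto\sum_c h_c$ therefore satisfies \eqref{eq:Regular} for all $S$ at once, and the $T_S$ form a regular family.

\subsubsection{The radius of convergence}
We use the approximate additivity of $\eta$, familiar from the work of Kalton and Peck \cite{KP}.
For $x,y\ge0$, the usual bounds on the binary entropy function give
\begin{equation}
\label{eq:Entropy}
	0\le\eta(x+y)-\eta(x)-\eta(y)\le(x+y)\log2.
\end{equation}
Let $\ell\in C_{T_S}$.
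Write \eqref{eq:InclExcl} as $\ell_e=P_e-M_e$, where $P_e$ is the sum of the first two values of $h$, and $M_e$ is the sum of the last two.
All four values are nonnegative by \eqref{eq:hPositive}.
We have
\[ \eta(\ell_e)\ge\eta(P_e)-\eta(M_e)-P_e\log2. \]
Indeed, if $P_e\ge M_e$ this is the upper bound in \eqref{eq:Entropy}, and otherwise it follows from the lower bound, since $\eta$ is odd.
Applying \eqref{eq:Entropy} again to $P_e$ and to $M_e$ gives
\[ \eta(\ell_e)\ge\sideset{}{^+}\sum_c\eta(h_c)-\sideset{}{^-}\sum_c\eta(h_c)-(P_e+M_e)\log2, \]
where the two sums run over the cuts for which $X_e$ is in the numerator, respectively the denominator, of $u_c$.

Each $u_c$ has two factors in its numerator and two in its denominator.
When we sum over $e$, the terms $\eta(h_c)$ therefore cancel, and $\sum_e(P_e+M_e)=4\sum_c h_c$.
Together with \eqref{eq:Xtou}, this yields
\[ \Phi_X(\ell)\le\sum_c h_c\log(16u_c). \]
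The right-hand side is negative if $\ell\ne0$ and all $u_c<\frac1{16}$.
This completes the proof of Theorem \ref{thm:Main}.

\section{The reconstruction conjecture}
We prove Theorem \ref{thm:False}.
By \eqref{eq:deltaS}, the hypothesis implies that $a$ is nonsingular for every $T_S$.
So the series $J_S$, for all odd $S$ with $\abs{S}\ge3$, are nonzero blocks of distinct classes.

Suppose the stated identity holds on a nonempty open set $U$.
The operators in \eqref{eq:Euler} and \eqref{eq:Box} preserve the class of a block, and $F$ is a solution.
By section \ref{sect:Blocks}, each summand $X^{-\delta^S(a)}H_S$ is a solution as well.
Lemma \ref{lem:Unique} shows that it equals $B_SJ_S$ for some constant $B_S$, and Lemma \ref{lem:Horn} shows that $U\subset\Omega_{T_S}$ whenever $B_S\ne0$.

The intersection of these $\Omega_{T_S}$ is connected, and it contains both $U$ and the region where all $u_c<\frac1{16}$.
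By analytic continuation,
\[ F=\sum_{\abs{S}=3}B_SJ_S \]
on the latter region.
Comparing coefficients with \eqref{eq:Main}, we find that $J_S=0$ whenever $\abs{S}=5$.
Such sets exist for $n\ge5$, so we have a contradiction.

\section{The number of terms}
\label{sect:Minimal}
The difficulty in Theorem \ref{thm:Minimal} is that the given expansion is not assumed to converge near any limit point where asymptotics could be taken.
We argue in three steps:
\begin{enumerate}
\item For generic $a$, the expansion is a linear combination of the $J_{T,\kappa}$.
\item All the coefficients attached to a basis which occurs are equal to one.
\item For almost every $a$, the bases which occur have total volume at least $V$.
\end{enumerate}

\subsection{The terms}
Let $a\in\cA$ be generic, and suppose $F$ is a finite sum of blocks which converge absolutely on a nonempty open set $U$.
This covers both parts of the theorem, since a Laurent series in the $X_e^{1/M}$ is a finite sum of blocks.
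After combining blocks of equal class, each is a solution.
Lemmas \ref{lem:Unique} and \ref{lem:Horn} then give
\begin{equation}
\label{eq:Given}
	F=\sum_{T\in\cT}\sum_\kappa B_{T,\kappa}J_{T,\kappa} \qquad \text{on } U\subset\Omega_\cT,
\end{equation}
where $\cT$ is the set of bases for which some $B_{T,\kappa}$ is nonzero.

\subsection{The coefficients}
We use the orthogonality of the series under the intersection pairing, which also underlies the quadratic relations of \cite{MH}.
Fix $T\in\cT$ and any $\kappa$, and put
\[ J^*=J_{T,-\kappa}(-a;X). \]
This block solves the system with parameter $-a$, it converges on $\Omega_T$, and its class is the negative of the class of $J_{T,\kappa}(a;X)$.

Pull back the pairing of Theorem \ref{thm:Dual} to the coordinates $z=\log X$.
It is invariant under translation by $2\pi i\Z^E$.
Removing the preimage of $Z$ does not disconnect a connected open set, so the pairing of two solutions which are holomorphic on such a set is a single constant.

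Suppose $(T',\kappa')\ne(T,\kappa)$ and $\Omega_{T'}\cap\Omega_T$ is nonempty.
On the tube over this intersection, $\pair{J_{T',\kappa'}}{J^*}$ is constant.
Translation by $2\pi i\Z^E$ multiplies it by a nontrivial character, so it is zero.
Next, $p=\pair{J_{T,\kappa}}{J^*}$ is constant on the tube over $\Omega_T$.
Finally, $p'=\pair{F}{J^*}$ is constant on the convex part of that tube where all $\abs{\operatorname{Im}z_e}<\pi/2$, since $F$ is holomorphic there.

We compute $p'$ in two places.
Choose a regular family $\cT'$ containing $T$.
Over $\Omega_{\cT'}\subset\Omega_T$, Lemma \ref{lem:Regular} gives $p'=p$.
The blocks of $\cT'$ form a basis of the solutions there, so $p\ne0$ by nondegeneracy.
Over $U\subset\Omega_T$, equation \eqref{eq:Given} gives $p'=B_{T,\kappa}\,p$.
Thus $B_{T,\kappa}=1$, and by analytic continuation
\begin{equation}
\label{eq:AllOnes}
	F(a;X)=\sum_{T\in\cT}J_T(a;X) \qquad \text{for all } X\in\Omega_\cT.
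\end{equation}

\subsection{The poles}
There are only finitely many families $\cT$.
For each one with $\Omega_\cT$ nonempty, the two sides of \eqref{eq:AllOnes} are meromorphic in $a$.
So \eqref{eq:AllOnes} either holds identically on $\cA$, or holds only for $a$ in a set of measure zero.
We discard these null sets, and may assume that \eqref{eq:AllOnes} holds identically.
Then $\cT$ is nonempty, since $F>0$ for real $a$.

Let $\cK_T$ be the closed cone generated by the $\alpha_e$, $e\in T$.
We claim that if $T\in\cT$ and a facet of $\cK_T$ meets $\cK$, then some $\cK_{T'}$ with $T'\in\cT$ has the same facet and lies on the other side of it.

Let the facet be generated by $\tau=T\setminus\set{e}$.
Choose $d\in\R_{>0}^\tau$ with $Ad\in\cK$, such that $1$ and the $d_g$ are linearly independent over $\Q$.
Consider the line
\[ a(s)=Ad+s\alpha_e, \]
which lies in $\cA$ for small $s\in\C$.
For $T'\in\cT$ and $g\in T'$, the number $\delta^{T'}_g(Ad)$ is rational only if the linear form $\delta^{T'}_g$ vanishes on the whole facet.
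This happens for at most one $g\in T'$, and then $\delta^{T'}_g(a(s))$ is a nonzero multiple of $s$.
By Lemma \ref{lem:Horn}, each $J_{T'}(a(s);X)$ has at most a simple pole at $s=0$, and its residue may be taken term by term.
Since $F$ is holomorphic, the residues sum to zero.

Compare coefficients of $X^{-d}$ in this sum.
The exponents of $J_{T'}$ are integers outside $T'$, so a contribution requires $T'=\tau\cup\set{e'}$ for some $e'$, and it must come from the term $k=0$.
For such a basis,
\[ \delta^{T'}_{e'}(a(s))=\frac{s}{\delta^T_e(\alpha_{e'})}. \]
After dividing by $\prod_{g\in\tau}\Gamma(d_g)$, we obtain
\[ \sum_{T'=\tau\cup\set{e'}\in\cT}\frac{\delta^T_e(\alpha_{e'})}{\vol(T')}=0. \]
The term $T'=T$ is positive, so some other term is negative.
For that term, $\alpha_{e'}$ and $\alpha_e$ lie on opposite sides of the facet, which proves the claim.

It follows that the cones $\cK_T$, $T\in\cT$, cover $\cK$.
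If not, join an interior point of one of them to an uncovered point of $\cK$ by a segment which avoids all faces of codimension two.
The last covered point of the segment lies in the relative interior of a facet.
By the claim, a whole neighborhood of that point is covered, which is absurd.
Therefore
\[ \sum_{T\in\cT}\vol(T)\ge V. \]

The left-hand side is the number of distinct classes in \eqref{eq:AllOnes}, so we have the first part of Theorem \ref{thm:Minimal}.
For the second part, all exponents in a single summand $X^{\gamma_j}H_j$ have the same set of coordinates lying outside $\Q$, and for $J_T$ this set is $T$.
Hence $N\ge\abs{\cT}$, and the bound follows from \eqref{eq:MaxVol}.

\section{Aside on the missing terms}
Two consistency checks for \eqref{eq:Conj} are described in \cite[sect. 2.1]{AM2}.
We indicate how the terms with $\abs{S}\ge5$ behave under them.

The first check is that $I_n$ reduces to $I_{n-1}$ at $a_n=0$.
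Keep the other parameters generic, and consider $J_S/\prod_i\Gamma(a_i)$.
If $n\in S$, this vanishes at $a_n=0$.
If $n\notin S$, the factor $\Gamma(a_n+(Ak)_n)/\Gamma(a_n)$ removes every term with $(Ak)_n>0$, and what remains is the series for the same set $S$ on $n-1$ points.
So the sum over sets of any one fixed size satisfies the reduction by itself, and this check cannot distinguish \eqref{eq:Conj} from \eqref{eq:Main}.

The second check, for $n=5$, is a comparison with a known logarithmic formula at $a=(1,\ldots,1)$.
At this point the missing term is algebraic.
More generally, let $n$ be odd and $S=\set{1,\ldots,n}$, and view $X$ as a symmetric matrix with zero diagonal.
The Gaussian integral shows that $\det^{-1/2}$ satisfies \eqref{eq:Box} on positive definite matrices.
By continuation, $(\det X)^{-1/2}$ satisfies \eqref{eq:Box}, and it clearly satisfies \eqref{eq:Euler} with all $a_i=1$.
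By \eqref{eq:Xtou} and \eqref{eq:hPositive}, $\det X$ is $2\prod_{e\in T_S}X_e$ times a polynomial in the $u_c$ with constant term one.
Lemma \ref{lem:Unique} therefore gives, for small $u_c$,
\[ J_S\bigl((1,\ldots,1);X\bigr)=\pi^{n/2}\paren{\frac{2}{\det X}}^{1/2}. \]
Omitting \eqref{eq:Pentagram} thus changes $F\sqrt{\det X}$ only by an additive constant, which is also the effect of changing the branch of a logarithm.

\end{document}
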